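# Recognizing optimal 1-planar graphs by peeling kites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brandenburg's theorem that optimal 1-planar graphs can be recognized and embedded in linear time. The algorithm guesses one crossing. It then repeatedly takes an edge that lies in exactly two triangles and reads off another crossing from those triangles. Two short applications of the Jordan curve theorem show that this rule never gets stuck and never errs.

## 1. Introduction

A graph is *1-planar* if it can be drawn so that each edge is crossed at most once. Such a graph with $n\ge3$ vertices has at most $4n-8$ edges, and it is *optimal* if it has exactly that many [2]. We give a new proof of the following theorem.

**Theorem** (Brandenburg [3]). *There is a deterministic algorithm that decides in $O(n)$ time whether a given $n$-vertex graph is optimal 1-planar and, if it is, outputs a 1-planar embedding.*

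**Previous work.** A cubic-time test follows from the algorithm of Chen, Grigni and Papadimitriou for hole-free 4-map graphs [5]. To my knowledge, Brandenburg's is the only previous proof of the linear bound. It shrinks the graph to an "extended wheel" by two reduction rules, and it needs:

- the generation theorems of Schumacher [9], Brinkmann et al. [4] and Suzuki [10], which guarantee that a reduction exists;
- an analysis of seven types of neighbourhoods of degree-six vertices, to apply the rules without knowing the embedding;
- a system of lists, with an amortized analysis, for reductions that are blocked and unblocked as edges appear and disappear;
- a separate test for extended wheels.

**What is new.** We use a different algorithm, which needs none of these ingredients. It has one rule and only deletes edges. It finds the crossings directly, without computing a reduction sequence. Separating 4-cycles and extended wheels need no special treatment.

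The new content is the rule and Lemmas 2 and 3, which justify it. We assume only textbook facts: the Jordan curve theorem, Euler's formula with its usual consequences, and the fact that a connected closed surface has Euler characteristic at most 2, with equality only for the sphere.

**Borrowed ideas.** Identifying crossed copies of $K_4$ one at a time goes back to [5]. Bachmaier et al. [1] use copies of $K_4$ to recognize optimal NIC-planar graphs. Förster, Kaufmann and Raftopoulou [8] use the fact that, in an optimal 2-planar graph, an edge in few triangles must be crossed. Our triangle listing is standard [6, 7], and we maintain triangle counts as in truss decomposition [11].

**Conventions.** Graphs are simple and given by adjacency lists. Drawings are on the sphere. As usual, edges with a common end do not cross, since such a crossing can be removed by exchanging two arcs. So every triangle (3-cycle) is drawn as a simple closed curve. An embedding is specified by the crossing pairs and the cyclic orders around the vertices and crossings.

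## 2. Kites

The first lemma is classical [2]. We include a proof for completeness.

**Lemma 1.** *A 1-planar graph with $n\ge3$ vertices has at most $4n-8$ edges. In a 1-planar drawing of an optimal graph, the uncrossed edges form a spanning plane graph whose faces are bounded by 4-cycles. The crossed edges are the two diagonals of each of these faces.*

*Proof.* Let the drawing have $m$ edges and $k$ crossings. Deleting one edge of each crossing pair gives $m-k\le 3n-6$.

Now turn each crossing into a vertex. The halves of the crossed edges form a simple bipartite plane graph, so $4k\le 2(n+k)-4$. Hence $k\le n-2$ and $m\le 4n-8$.

If $m=4n-8$, then $k=n-2$. The whole drawing, with crossings as vertices, is then a simple plane graph with $m+2k=3(n+k)-6$ edges. So it is a triangulation, with $2(n+k)-4=4k$ faces. Each crossing lies on four faces. No face has two crossings, because crossings are not adjacent. Thus the faces fall into $k$ groups of four, and each group forms a quadrilateral of uncrossed edges around one crossing. ∎

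Fix such a drawing. Call the uncrossed edges *sides* and the crossed edges *diagonals*. A quadrilateral together with its diagonals is a *kite*. The notation "kite $abcd$" means that the diagonals are $ac$ and $bd$. We use the following facts freely.

- The sides form a bipartite graph, since all its faces have even length. Fix a 2-colouring of it. Then **sides join different colours and diagonals join equal colours**.
- Each side lies in exactly two kites, and each diagonal in exactly one.
- Two kites share at most two vertices. Indeed, any three vertices of a kite include the ends of one of its diagonals, and the graph is simple.

## 3. Finding the next kite

Let $S$ be a set of kites that contains **at least one kite but not all of them**, and let $H$ be the union of the kites in $S$. In the algorithm, $S$ will be the set of kites not yet found.

For an edge $e$ of $H$, let $t(e)$ be the number of triangles of $H$ that contain $e$. Call $e$ *marked* if it also lies in a kite outside $S$. So a diagonal in $H$ is unmarked, and its kite is in $S$. A side in $H$ is unmarked exactly when both its kites are in $S$.

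**Lemma 2.** *Some edge $e$ of $H$ has $t(e)=2$.*

*Proof.* Call a triangle of $H$ *stray* if it has vertices of both colours and lies in no kite of $S$.

Suppose first that there is no stray triangle. The kites are connected through shared sides, so some side $e$ lies in exactly one kite of $S$. Every triangle of $H$ containing $e$ has both colours, and therefore lies in that kite. So $t(e)=2$.

Otherwise, among all closed discs bounded by stray triangles, choose an inclusion-minimal one, $\Delta$. Write its boundary as $acw$, where $a$ and $c$ have the same colour. Then $aw$ and $cw$ are sides, and $ac$ is a diagonal of a kite $abcd\in S$. The vertex $w$ is different from $b$ and $d$ and has their colour.

The only edge crossing the boundary of $\Delta$ is $bd$. So we may assume that $b$ is inside $\Delta$ and $d$ is outside, and every common neighbour of $b$ and $d$ is one of $a,c,w$. We show that $bw\notin H$, which gives $t(bd)=2$.

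Suppose that $bw\in H$. Then $bw$ is a diagonal drawn in $\Delta$. Its kite is not $abcd$, so it does not contain both $a$ and $c$. Say it misses $a$. Then $abw$ is a stray triangle. It lies in $\Delta$ and passes through the interior point $b$, so it bounds a smaller disc. This contradicts the choice of $\Delta$. ∎

If $t(e)=2$, then a kite $K\in S$ containing $e$ already supplies both triangles on $e$. So these two triangles reveal the four vertices of $K$. It remains to tell its diagonals from its sides.

**Lemma 3.** *Let $K\in S$ contain an edge $e$ with $t(e)=2$. Among the unmarked edges of $K$, every edge that minimizes $t$ is a diagonal.*

*Proof.* An unmarked side lies in two kites of $S$, which share no third vertex, so it has $t\ge4$. Since diagonals are unmarked, it suffices to find a diagonal of $K$ with $t\le3$. If $e$ is a diagonal, we are done. So let $K=abcd$ and $e=ab$.

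Let $W$ be the set of vertices outside $K$ that are adjacent in $H$ to both $a$ and $c$. Define $Z$ in the same way for $b$ and $d$. Then
$$t(ac)=2+|W|,\qquad t(bd)=2+|Z|.$$
The sets $W$ and $Z$ are disjoint, since a vertex in both would give a third triangle on $ab$.

Take any $(w,z)\in W\times Z$. The edge $bd$ crosses the triangle $acw$ exactly once, so this triangle separates $b$ from $d$. The path $bzd$ avoids the vertices of the triangle, so it crosses one of its edges, and this edge is not $ac$. Hence $uw$ crosses $vz$ for some $u\in\{a,c\}$ and $v\in\{b,d\}$.

Now $uv$ is a side of $K$, and the other kite on this side is $uvwz\in S$. Thus $uv$ determines the pair $(w,z)$. Moreover $uv\ne ab$, since otherwise $abw$ would be a third triangle on $ab$. Only three sides remain, so $|W|\cdot|Z|\le3$. Therefore $|W|\le1$ or $|Z|\le1$. ∎

Lemma 2 needs one kite to be missing from $S$. For example, in the optimal 1-planar graph $K_{2,2,2,2}$ every edge lies in four triangles. This is why the algorithm guesses its first kite.

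## 4. The algorithm

The algorithm works on a copy $H$ of the input graph $G$, in which edges can be marked. It uses one operation, applied to four vertices that are pairwise adjacent in $H$.

> **Peel$(a,b,c,d)$.** Record the 4-cycle $abcd$. Delete $ac$ and $bd$. For each of $ab,bc,cd,da$, delete the edge if it is marked, and mark it otherwise.

**Preparation.** Reject $G$ unless it has $n\ge3$ vertices, exactly $4n-8$ edges and no isolated vertex. Order the vertices so that each has at most seven later neighbours, by repeatedly removing a vertex of degree at most seven from a copy of $G$. Reject if this gets stuck.

A *seed* is an ordered quadruple of pairwise adjacent vertices that starts with the first vertex in this order. There are at most $7\cdot6\cdot5$ seeds. Perform the following run for each of them.

> 1. Set $H:=G$, with no edge marked. Peel the seed.
> 2. While $H$ has an edge that lies in exactly two triangles:
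>    - Let $K$ be the set of the four vertices of these triangles.
>    - Among the unmarked edges within $K$, choose an edge $ac$ that lies in the fewest triangles of $H$. Let $b,d$ be the other two vertices of $K$.
>    - Peel$(a,b,c,d)$.
>
>    Abandon the run instead of peeling if $K$ is not a clique of $H$, if $K$ has no unmarked edge, or if $bd$ is marked.
> 3. Accept if $H$ has no edges left and the recorded 4-cycles are connected to one another through shared edges.

Reject $G$ if no run accepts.

## 5. Proof of the theorem

### Every optimal 1-planar graph is accepted

Fix a 1-planar drawing of $G$. By Lemma 1, every vertex lies in a kite, and every nonempty subgraph has average degree less than eight. So the preparation succeeds, and some seed is a kite. Consider the run for this seed. We claim that it maintains the following invariant.

> The recorded cycles bound distinct kites. If $S$ is the set of the remaining kites, then the edges of $H$ and their marks are as in Section 3.

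This holds initially, with $S$ the set of all kites. Peeling a kite of $S$ preserves it. Indeed, the diagonals and marked sides of that kite lie in no other kite of $S$, while each of its unmarked sides lies in exactly one other.

After Step 1, $S$ no longer contains all the kites. As long as $S$ is nonempty, Lemma 2 provides an edge for Step 2. Whichever such edge is taken, $K$ is the vertex set of a kite of $S$, and by Lemma 3 its diagonals are $ac$ and $bd$. So the run is not abandoned, and it peels this kite.

The run therefore records all the kites and deletes all the edges. The kites are connected through shared sides, so it accepts.

### Every accepted graph is optimal 1-planar

Suppose that a run accepts after recording $k$ cycles. By the marking rule, each edge of $G$ was used either exactly once, as a diagonal of a recorded cycle, or exactly twice, both times as a side. There are $2k$ edges of each kind. Hence $4k=4n-8$, that is, $k=n-2$.

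Take a square for each recorded cycle and label its corners with the vertices of that cycle. Glue together the two copies of each side, matching their labels. This gives a closed surface, which is connected by Step 3. It has $k$ faces, $2k$ edges and some number $n'$ of vertices.

Only corners with equal labels are identified. Every vertex of $G$ occurs as a label, since none is isolated. So $n'\ge n$, and the Euler characteristic is
$$n'-2k+k=n'-n+2\ge2.$$
Therefore the surface is a sphere and $n'=n$. Drawing the two diagonals in each square gives a 1-planar drawing of $G$, and $G$ has $4n-8$ edges.

### The running time is linear

The preparation takes $O(n)$ time: we stop reading the input if it has too many edges, and we keep a queue of the vertices of degree at most seven. Afterwards we can find the edge between two given vertices, or learn that there is none, in constant time by scanning the later neighbours of both.

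List all triangles of $G$ by testing, at each vertex, the at most $\binom72=21$ pairs of later neighbours. There are at most $21n$ triangles. Give each edge a list of its triangles and a counter $t(e)$ of those still present. When an edge is deleted, scan its list, flag its surviving triangles as destroyed, and decrement the counters of their edges. This costs $O(n)$ over a whole run.

Push an edge on a stack when its counter first equals two, whether initially or after a decrement. To find an edge for Step 2, pop edges until one is still present and has counter two. Then scan its list for the two surviving triangles. No edge has to be pushed twice, because counters never increase and a peel destroys all triangles within $K$. So these scans also cost $O(n)$ in total. The rest of each iteration takes constant time.

Step 3 is a graph search, with each side storing the two cycles that use it. If the run accepts, the same search orients the squares consistently, which gives the cyclic orders around all vertices and crossings.

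These bounds hold for every input that passes the preparation and for every seed. There are at most 210 runs, so the total time is $O(n)$. ∎
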